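\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The subelliptic Brownian motion on $\mathbf{SU}(2)$: Gradient bounds at several times and Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $L^p$ gradient bound of Baudoin and Bonnefont for the subelliptic heat semigroup on $\mathbf{SU}(2)$ involves a single time. For $1<p<\infty$ we find all the sets of times on which it holds jointly, with the same optimal rate $e^{-2t}$: they are the sets of finite splitting number. On a bounded time interval the best constant is exponential in this number, hence at most polynomial in the number of times.
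\end{abstract}

\tableofcontents

\section{Introduction}

This paper extends the gradient bound for the subelliptic heat semigroup $P_t$ of $\mathbf{SU}(2)$ from one time to many. Baudoin and Bonnefont \cite[Theorem 4.10]{BB} proved that for $p>1$,
\begin{equation}\label{one}
|\nabla P_tf|\le C_p\,e^{-2t}\left(P_t|\nabla f|^p\right)^{1/p},\qquad t\ge0,
\end{equation}
where $\nabla$ is the horizontal gradient, and that the rate is optimal. They conjectured the case $p=1$, which was recently proved by Baudoin and Yang \cite[Theorem 8.6]{BY} as part of a result on compact manifolds. The corresponding bounds on the Heisenberg group are due to Driver and Melcher \cite{DM} and to H.-Q. Li \cite{Li}.

\

Under a Riemannian lower bound on the Ricci curvature, the analogue of (\ref{one}) has constant $1$. It can then be iterated at no cost, and it comes from one coupling of Brownian motions which works at all times (see \cite{RS}). Here $C_p>1$, and iteration over $n$ times only gives $C_p^n$. Likewise, Kuwada's duality \cite{Ku} gives one coupling for each fixed time. His work raises the question of whether the same coupling can serve for all times. Bonnefont and Juillet \cite{BJ} showed that on the Heisenberg group no co-adapted coupling does. The path space inequalities of \cite{CGT} are of another kind, since they use variations that also move the points of the path vertically.

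\

Let $(\xi_t)$ be the diffusion associated with $P_t$. Given a set of times $T$, we ask whether
\[
\bigl|\nabla_g\,\E_gF(\xi_{t_1},\dots,\xi_{t_n})\bigr|\le K\sum_{i=1}^ne^{-2t_i}\bigl(\E_g|\nabla_iF|^p\bigr)^{1/p}
\]
holds with one constant $K$ for all $n$ and all $t_1,\dots,t_n\in T$. The case $n=1$ is (\ref{one}). Theorem \ref{main} gives the full answer for $1<p<\infty$. Such a $K$ exists exactly when the splitting number $N(T)$, the largest height of a finite Cantor set of diameter at most $1$ in $T$, is finite. This allows infinite sets with accumulation points. For $T\subset(0,1]$ the best $K$ lies between two exponentials of $N(T)$, so that $C_p^n$ is replaced by a power of $n$ for arbitrary times in this interval. For $p=\infty$ every set is allowed. For $p=1$ our answer is partial.

\

The paper has two parts. Section 3 uses rotations of pieces of the Brownian path to remove the vertical component of a variation at a prescribed time, without changing the path far from that time. Section 4 repeats this correction along a tree of intervals, proves the lower bound and derives the couplings. Several ingredients are borrowed. Integration by parts in $[X,Y]=2Z$ is the idea of \cite{DM,BB}, and the inversion of a Gram matrix is that of Malliavin calculus. The splitting number is a grid-free variant of the one used by Bateman \cite{Ba} for directional maximal operators. Averaging over random partitions is familiar from harmonic analysis, and our test functions are modelled on the polynomial examples of \cite{DM}.

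\section{Preliminaries on $\mathbf{SU}(2)$}

Let $G=\mathbf{SU}(2)$, with normalized Haar measure $\mu$. As in \cite{BB}, $X,Y,Z$ are the Pauli matrices, with square $-1$ and
\[
[X,Y]=2Z,\qquad[Y,Z]=2X,\qquad[Z,X]=2Y,
\]
and also the associated left invariant vector fields. We identify $\mathfrak{su}(2)$ with the Euclidean space $\R^3$, so that the bracket is twice the cross product. Combinations of $X$ and $Y$ are called horizontal. We set $\mathcal L=X^2+Y^2$, $P_t=e^{t\mathcal L}$ and $\nabla f=(Xf,Yf)$, and we write $d$ for the Carnot-Carath\'eodory distance.

The diffusion $(\xi_t)$ generated by $\mathcal L$ has independent increments $\xi_s^{-1}\xi_t$, with density $p_{t-s}$. It starts at $g$ under $\P_g$, and at the identity when no index is written. For a horizontal unit vector $U$, let $p^U_t(y)=\frac{d}{d\e}\big|_{\e=0}p_t(e^{-\e U}y)$. We use the following known facts.

\begin{itemize}
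\item The kernel is smooth and positive, and $p_t(g^{-1})=p_t(g)$. For $t\le1$ it has a Gaussian upper bound \cite{JS}, so that the variables $d(1,\xi_t)/\sqrt t$ have uniformly Gaussian tails.
\item By Propositions 4.6 and 3.1 of \cite{BB},
\begin{align}
|p_t^U(y)|&\le C\left(d(1,y)/t+t^{-1/2}\right)p_t(y),&&t\le1,\label{small}\\
|p_t^U|+|\nabla p_t^U|+|\nabla p_t|&\le C_\gamma e^{-2t},\qquad p_t\ge1/C_\gamma,&&t\ge\gamma>0.\label{large}
\end{align}
\item Let $\chi_\delta(x,y,z)=\exp(\sqrt\delta\,xX+\sqrt\delta\,yY+\delta zZ)$. In this chart, as $\delta\to0$, the group law converges smoothly on compact sets to the law of the Heisenberg group $\mathbb H$. The law of $\xi_\delta$ converges weakly to the heat kernel measure $h_1$ of $\mathbb H$ (see \cite[Section 3.4]{BB}).
\end{itemize}

A \emph{Cantor set of height $0$} is a point of $\R$. A \emph{Cantor set of height $n+1$} is a union $E=E_0\cup E_1$ of two Cantor sets of height $n$ whose gap $\delta(E)=\min E_1-\max E_0$ is positive and at least equal to $\diam E_0$ and $\diam E_1$. The \emph{splitting number} $N(T)$ of a nonempty set $T$ is the supremum of the heights of the Cantor sets $E\subset T$ with $\diam E\le1$.

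\begin{lemma}\label{split}
\begin{enumerate}
\item If $N(T)=N<\infty$, then $T$ misses an open subinterval of $(0,1)$ of length $3^{-N-1}$.
\item Every finite nonempty set $S$ with $\diam S\le1$ contains a point $m$, called a pivot, such that $N(B)<N(S)$ for all nonempty $B\subset S\setminus\{m\}$ with $\diam B\le\frac12\dist(B,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first claim fails, pick a point of $T$ inside each interval of stage $N+1$ of the middle-third construction. This gives a Cantor set of height $N+1$.

For the second, if $N(S)=0$ then $S$ is a point. Otherwise let $E\subset S$ be a Cantor set of height $N(S)$ and of least diameter, and let $m\in E$. Suppose that $B$ contains a Cantor set $E'$ of the same height. Then $\diam E'\ge\diam E$, and the convex hulls of $E$ and $E'$ are at distance at least $2\diam E'-\diam E\ge\diam E'$. So $E\cup E'$ has height $N(S)+1$, which is impossible.
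\end{proof}

For $t\ge0$ and $0<\ell\le1$, consider the normalized oscillation
\[
\omega_t(\ell)=\ell^{-1/2}\sup\{d(\xi_s,\xi_t):s\ge0,\ |s-t|\le2\ell\}.
\]

\begin{lemma}\label{osc}
For every $\tau_0$ there is $C$ such that, if $\ell_1\le1$, $\ell_{j+1}\le\ell_j/4$ and $0\le\tau\le\tau_0$, then
\[
\E\exp\Bigl(\tau\sum_{j=1}^n\omega_t(\ell_j)\Bigr)\le e^{C\tau n}.
\]
\end{lemma}

\begin{proof}
For $i\ge0$, let $2^{-i/2}o_i$ be the sum of the diameters of the path over the two time intervals $(t\pm[2^{-i},2^{1-i}])\cap[0,\infty)$. The $o_i$ are independent. By Ottaviani's maximal inequality they have uniformly Gaussian tails, so $\E e^{\sigma o_i}\le e^{C\sigma}$ for $\sigma\ge0$ in any bounded range. Now
\[
\omega_t(\ell)\le\sum_{i:\,2^{-i}<2\ell}(2^{-i}/\ell)^{1/2}o_i .
\]
Hence $\sum_j\omega_t(\ell_j)\le\sum_ic_io_i$, with $0\le c_i\le3$ and $\sum_ic_i\le Cn$. The result follows by independence.
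\end{proof}

\section{Rotations of the Brownian path}

\subsection{Killing fields}

Let $\pi(g)=\Ad(g)Z\in\mathbb S^2$ be the Hopf projection. It is $2$-Lipschitz for $d$, and $\nu_t=\pi(\xi_t)$ is a Brownian motion on $\mathbb S^2$ run at constant speed. To an affine function $H(\nu)=\langle A,\nu\rangle-b$ we associate the vector field
\[
V_H(g)=Ag-b\,gZ .
\]
Its $Z$-component is $H(\pi(g))$, and its horizontal part has length $|A\times\pi(g)|$. For $\nu\in\mathbb S^2$ and $0<\ell\le1$ we put
\[
\|H\|_{\nu,\ell}=\ell^{-1/2}|H(\nu)|+|A\times\nu|+\ell^{1/2}|\langle A,\nu\rangle| .
\]
Decomposing $A$ along $\nu$ and $\nu^\perp$, and using $1-\langle\nu,\nu'\rangle=\frac12|\nu-\nu'|^2$, we get
\begin{equation}\label{base}
\|H\|_{\nu',\ell}\le C\left(1+\ell^{-1/2}|\nu-\nu'|\right)^2\|H\|_{\nu,\ell}.
\end{equation}
Moreover, for $\ell'\le\ell$,
\begin{equation}\label{scale}
\|H\|_{\nu,\ell'}\le(\ell/\ell')^{1/2}\|H\|_{\nu,\ell},\qquad\text{and}\qquad\|H\|_{\nu,\ell'}\le\|H\|_{\nu,\ell}\ \text{ if }H(\nu)=0 .
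\end{equation}

Fix $s\ge0$, leave the path unchanged up to time $s$, and for $t\ge s$ replace $\xi_t$ by $\xi_se^{\theta Z}\xi_s^{-1}\xi_te^{-\theta Z}$. This conjugates all increments after time $s$ by $e^{\theta Z}$. Such a conjugation rotates the horizontal plane and preserves $\mathcal L$. We thus have a family of commuting flows which preserve $\P$. Their generators $R_s$ act on smooth functions of finitely many positions. The field $R_s$ moves $\xi_t$ with velocity $0$ for $t\le s$, and with velocity $V_{H_s}(\xi_t)$ for $t\ge s$, where
\[
H_s(\nu)=\langle\nu_s,\nu\rangle-1 .
\]

\subsection{Non-degeneracy}

\begin{lemma}\label{ball}
Let $0<\ell\le1$ and $c\ell\le s_{i+1}-s_i\le\ell$ for $i=1,2,3$. The variable
\[
\ell^{-2}\left|\det(\nu_{s_2}-\nu_{s_1},\nu_{s_3}-\nu_{s_1},\nu_{s_4}-\nu_{s_1})\right|
\]
depends only on the increments of $\xi$ in $[s_1,s_4]$. It is smaller than $\e^3$ with probability at most $C\e$, where $C$ depends only on $c$.
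\end{lemma}

\begin{proof}
The first claim holds because the determinant is invariant under $\Ad(\xi_{s_1}^{-1})$. Its modulus is the product of three lengths: $|\nu_{s_2}-\nu_{s_1}|$, the distance from $\nu_{s_3}$ to the line through the first two points, and the distance from $\nu_{s_4}$ to the plane through the first three.

The transition densities involved are at most $C\ell^{-1}e^{-|\nu-\nu'|^2/C\ell}$. The first length is therefore below $\e\sqrt\ell$ with probability at most $C\e$. The same holds for the second, which is at least the distance to a plane through $0,\nu_{s_1},\nu_{s_2}$. Finally, the points of $\mathbb S^2$ within distance $\e\ell$ of any plane have area at most $4\pi\e\ell$. So the third length is below $\e\ell$ with probability at most $C\e$.
\end{proof}

Fix an integer $k\ge2$. Given $m>0$, $0<\ell\le\min(1,m)$ and $\sigma\in(2\ell/3,\ell]$, we call \emph{joints} the times
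\[
m\pm(2/3)^i\sigma,\qquad0\le i<4k .
\]
On each side of $m$, group them into $k$ quadruples of consecutive joints, and take the largest of the $k$ variables given by Lemma \ref{ball}. Let $\Delta$ be the minimum of $1$ and of these two maxima. By independence,
\begin{equation}\label{neg}
\E\,\Delta^{-r}\le C_{k,r}\qquad\text{if }3r<k-1,
\end{equation}
and this remains true if one quadruple is discarded before taking the maxima. We also set $w=1+\ell^{-1/2}\max_s|\nu_s-\nu_m|$. Here and in the next proposition, $s$ and $s'$ run over the joints.

\subsection{Removing a vertical component}

\begin{proposition}\label{correct}
There is an absolute constant $a$ with the following property. If $k>6a+1$, then to every affine function $H$ one can associate a vector field $W_H=\sum_s\theta_sR_s$, linear in $H$, whose coefficients are functions of $\xi_m$ and of the $\xi_s$, such that:
\begin{enumerate}
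\item $\sum_s\theta_sH_s=0$, so that $W_H$ moves no point outside $(m-\sigma,m+\sigma)$;
\item $H+\sum_{s<m}\theta_sH_s$ vanishes at $\nu_m$;
\item $\|\theta_sH_s\|_{\nu_m,\ell}\le C_k\,w^a\Delta^{-a}\|H\|_{\nu_m,\ell}$;
\item $\E[W_HF]=0$ for every smooth function $F$ of finitely many positions.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $e_s=\Ad(\xi_m^{-1})\nu_s=(x_s,y_s,z_s)$ and
\[
v_s=\Bigl(1,\frac{x_s}{\sqrt\ell},\frac{y_s}{\sqrt\ell},\frac{1-z_s}{\ell}\Bigr),\qquad Q_\pm=\sum_{\pm(s-m)>0}v_sv_s^{\mathsf T}.
\]
We have $|v_s|\le Cw^2$. The determinant of the four vectors $v_s$ of a quadruple is, up to sign, the variable of Lemma \ref{ball}. By the Cauchy-Binet formula $\det Q_\pm\ge\Delta^2$, and so $\|Q_\pm^{-1}\|\le Cw^{12}\Delta^{-2}$. For $\pm(s-m)>0$, let
\[
\alpha_s=\mp\ell^{-1/2}\langle v_s,Q_\pm^{-1}(0,1,0,0)\rangle,\qquad\beta_s=\mp\ell^{-1/2}\langle v_s,Q_\pm^{-1}(0,0,1,0)\rangle .
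\]
Then $\sum_{s<m}\alpha_s=0$ and $\sum_{s<m}\alpha_se_s=X$, and the sums over $s>m$ have the opposite values. In other words,
\[
\sum_{s<m}\alpha_sH_s=\langle\Ad(\xi_m)X,\cdot\rangle=-\sum_{s>m}\alpha_sH_s .
\]
So $\mathcal X=\sum_s\alpha_sR_s$ acts as $X$ on $\xi_m$ and as $0$ on every position after the last joint. The same holds for $\mathcal Y=\sum_s\beta_sR_s$, with $Y$. Consequently $[\mathcal X,\mathcal Y]$ acts as $2Z$ on $\xi_m$ and as $0$ after the last joint.

Put $c=H(\nu_m)$ and define
\[
\theta_s=-\frac12\sum_{s'}R_{s'}\bigl(c\,(\alpha_{s'}\beta_s-\beta_{s'}\alpha_s)\bigr).
\]
As the $R_s$ commute,
\[
W_H=-\frac c2[\mathcal X,\mathcal Y]-\frac12\Bigl(\sum_sR_s(c\alpha_s)\Bigr)\mathcal Y+\frac12\Bigl(\sum_sR_s(c\beta_s)\Bigr)\mathcal X .
\]
This field vanishes after the last joint, whatever the position there, and its $Z$-component at time $m$ is $-c$. This proves the first two claims.

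For the third, we compute
\[
R_{s'}e_s=\mathbf 1_{s\ge s'}[e_{s'},e_s]-\mathbf 1_{m\ge s'}[e_{s'}-Z,e_s].
\]
The right side has length $O(w\sqrt\ell)$ and third coordinate $O(w^2\ell)$. Hence $|R_{s'}v_s|\le Cw^2$. We also have
\[
|c|+|R_{s'}c|\le Cw\sqrt\ell\,\|H\|_{\nu_m,\ell},\qquad\|H_s\|_{\nu_m,\ell}\le Cw^2\sqrt\ell .
\]
Since $R_{s'}Q_\pm^{-1}=-Q_\pm^{-1}(R_{s'}Q_\pm)Q_\pm^{-1}$, the claim follows with an absolute exponent $a$.

Finally, for any smooth antisymmetric family $b_{s's}$, the invariance of $\P$ gives
\[
\E\sum_{s,s'}(R_{s'}b_{s's})R_sF=-\E\sum_{s,s'}b_{s's}R_{s'}R_sF=0 .
\]
Apply this with $Q_\pm$ replaced by $Q_\pm+\e I$ in $\alpha$ and $\beta$. The above bounds are uniform in $\e$, and $w^a\Delta^{-a}$ is integrable by (\ref{neg}) and Lemma \ref{osc}. Dominated convergence gives the last claim.
\end{proof}

\section{Gradient bounds at several times}

For a finite set $S\subset(0,\infty)$ and a smooth function $F$ on $G^S$, let
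\[
P_SF(g)=\E_gF\bigl((\xi_t)_{t\in S}\bigr),
\]
and let $\nabla_tF$ be the horizontal gradient in the variable of index $t$. For a nonempty set $T\subset(0,\infty)$, we denote by $K_p(T)\le\infty$ the best constant $K$ such that
\begin{equation}\label{multi}
|\nabla P_SF|(g)\le K\sum_{t\in S}e^{-2t}\,\|\nabla_tF\|_{L^p(\P_g)}
\end{equation}
for all finite $S\subset T$, all $F$ and all $g$. We write $K_p^0(T)$ for the best constant when the factors $e^{-2t}$ are removed. By left invariance it is enough to consider $g=1$.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $1<p<\infty$. Then $K_p(T)$ is finite if and only if $N(T)$ is finite. In that case it is bounded in terms of $p$ and $N(T)$ only.
\item Let $1<p<\infty$. There are $c_p>0$ and $a_p,b_p>1$ such that for all $T\subset(0,1]$,
\[
c_p\,a_p^{N(T)}\le K_p(T)\le b_p^{N(T)+1}.
\]
The lower bound also holds for all $T\subset(0,\infty)$, and for $p=1$.
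\item $K_\infty((0,\infty))<\infty$.
\item If distinct points of $T$ are at distance at least $\gamma>0$, then $K_1(T)\le C_\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
A single time has $N=0$, which gives back (\ref{one}). The set $\{2^j:j\in\mathbb Z\}\cup\{1,2,3,\dots\}$ has $N=1$, while an interval has $N=\infty$. A set of $n$ times has $N\le\log_2n$, and $N(\{1/n,2/n,\dots,1\})\ge\lfloor\log_3n\rfloor$. So for $1<p<\infty$, the worst constant for $n$ times in $(0,1]$ lies between two positive powers of $n$, up to constant factors.
\end{remark}

\begin{remark}
Two questions are left open. We do not know whether $N(T)<\infty$ implies $K_1(T)<\infty$. For unbounded $T$, we prove $K_p^0(T)\le b_p^{N(T)+1}$, but our bound on $K_p(T)$ depends on $N(T)$ in a worse way.
\end{remark}

\subsection{Long-time behaviour}

We first show that the decay follows from the bound without decay.

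\begin{proposition}\label{long}
Let $1\le p<\infty$ and $K\ge1$. Let $S$ be a finite set which misses an open subinterval of $(0,1)$ of length $\gamma$. Assume that $K^0_p(S')\le K$ for all $S'\subset(0,\infty)$ isometric to a subset of $S$. Then $K_p(S)\le C_\gamma K^2$.
\end{proposition}

\begin{proof}
Suppose first that $S\subset[\gamma,\infty)$. Let $\P_\mu$ be the stationary law, let $U$ be a horizontal unit vector, and set
\[
\Lambda(s)=\E_\mu\bigl[F\,p_s^U(\xi_s)\bigr],\qquad s\ge\gamma .
\]
This function is continuous, $\Lambda(\gamma)=UP_SF(1)$, and $\Lambda(s)\to0$ as $s\to\infty$.

The diffusion is reversible. For $s\notin S$, let $\Phi_s(y,y')$ be the expectation of $F$ when the path before $s$ is a diffusion run backwards from $y$, and the path after $s$ is an independent diffusion started at $y'$. Then
\[
\Lambda(s)=\int p_s^U(y)\Phi_s(y,y)\,d\mu(y),\qquad\partial_s\Phi_s=(\mathcal L_y-\mathcal L_{y'})\Phi_s,\qquad\partial_sp_s^U=\mathcal Lp_s^U .
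\]
Write $X_y^2-X_{y'}^2=(X_y+X_{y'})(X_y-X_{y'})$, and likewise for $Y$. Integration by parts on the diagonal gives
\[
\Lambda'(s)=-\int\nabla p_s^U\cdot\bigl[(\nabla_y+\nabla_{y'})+(\nabla_y-\nabla_{y'})\bigr]\Phi_s\,d\mu=-2\int\nabla p_s^U\cdot\nabla_y\Phi_s\,d\mu .
\]
Freeze the path after $s$ and apply the hypothesis to the backward diffusion. With (\ref{large}) and Jensen's inequality, we obtain
\[
|\Lambda'(s)|\le C_\gamma Ke^{-2s}\sum_{t<s}\|\nabla_tF\|_{L^p(\P_\mu)} .
\]
On events after time $\gamma$ we have $\P_\mu\le C_\gamma\P$. Integrating in $s$ gives $K_p(S)\le C_\gamma K$.

In general, let $b<1$ be the last point of $S\cup\{0\}$ to the left of the missed interval. We may assume $b>0$. By the Markov property, $P_SF=P_{S\cap(0,b]}\tilde F$, where $\tilde F$ is the conditional expectation of $F$ given the past $\mathcal F_b$. For $t<b$ we have $|\nabla_t\tilde F|\le\E[|\nabla_tF|\mid\mathcal F_b]$. For $t=b$ there is one more term, which by the first case is at most
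\[
C_\gamma K\sum_{t>b}e^{-2(t-b)}\,\E\bigl[|\nabla_tF|^p\mid\mathcal F_b\bigr]^{1/p}.
\]
It remains to apply $K_p^0(S\cap(0,b])\le K$ to $\tilde F$.
\end{proof}

\subsection{Short-time behaviour}

The next proposition, with Lemma \ref{split} and Proposition \ref{long}, gives the upper bounds in the first two parts of Theorem \ref{main}.

\begin{proposition}\label{short}
Let $1<p<\infty$. There is $b_p$ such that $K^0_p(S)\le b_p^{N(S)+1}$ for every finite $S\subset(0,\infty)$.
\end{proposition}

\begin{proof}
Let $q$ be the conjugate exponent and $N=N(S)$. Fix $k>12aq+1$. Constants depend only on $p$. For a horizontal unit vector $U$, we have
\begin{equation}\label{repr}
UP_SF(1)=\E[\mathcal VF],
\end{equation}
where $\mathcal V$ moves every point by the left translation $V_{H^0}$, with $H^0=\langle U,\cdot\rangle$. We shall modify $\mathcal V$, keeping (\ref{repr}), until it is horizontal at all times of $S$.

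\medskip\noindent\emph{Step 1: the construction.}
Let $\vartheta_0,\vartheta_1,\dots$ be independent and uniform on $[0,1]$, and independent of the path. They are kept fixed until Step 4. Almost surely, none of the cut points below lies in $S$.

Cut $(0,\infty)$ at the points $(3/2)^{i+\vartheta_0}$ and $i+\vartheta_0$, $i\in\mathbb Z$. The resulting open intervals which meet $S$ form the first generation. They have length at most $1$.

At each stage, on an interval $J$ of generation $j$, the field $\mathcal V$ is of the form $V_{H}$, where $H$ is a function of finitely many positions at times outside $J$. Choose a pivot $m$ of $S\cap J$, and let $\ell=\frac12\dist(m,\partial J)$. Cut $J$ at $m$ and at the points $m\pm(3/2)^{i+\vartheta_j}$, $i\in\mathbb Z$. Let $\sigma$ be the largest of these radii not exceeding $\ell$, so that the joints are cut points. Add to $\mathcal V$ the field $W_H$ of Proposition \ref{correct}.

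This changes nothing outside $J$, and it makes $\mathcal V$ horizontal at time $m$. The pieces of $J$ which meet $S$ belong to generation $j+1$. On such a piece $J'$, the new field is associated with $H+\sum_{s\le\inf J'}\theta_sH_s$, which only involves positions outside $J'$. So the construction can continue. Since $|J'|\le\frac12\dist(J',m)$, Lemma \ref{split} gives $N(S\cap J')<N(S\cap J)$. Hence every $t\in S$ becomes a pivot at some generation $n\le N+1$, and its velocity does not change afterwards.

Each addition preserves (\ref{repr}). Indeed, let $\tilde H$ be deterministic, and let $\phi$ be a smooth function of the positions on which $H$ depends. Then $W_{\tilde H}\phi=0$, so
\[
\E[\phi\,W_{\tilde H}F]=\E[W_{\tilde H}(\phi F)]=0 .
\]
Thus $W_{\tilde H}F$ has conditional mean zero given these positions. Expanding $H$ in a fixed basis gives $\E[W_HF]=0$. The terms are integrable by Steps 2 and 3 applied to $t=m$. In the end,
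\begin{equation}\label{final}
UP_SF(1)=\sum_{t\in S}\E[V_t\cdot\nabla_tF],
\end{equation}
where $V_t\in\R^2$ is the final velocity at time $t$.

\medskip\noindent\emph{Step 2: one generation.}
Fix $t\in S$. Let $J_1\supset\dots\supset J_n$ be the intervals which contain $t$, with data $H^j,m_j,\ell_j$, so that $H^1=H^0$ and $m_n=t$. Put
\[
\rho_j=\dist(t,\partial J_j),\qquad d_j=|t-m_j|,\qquad r_j=\min(\rho_j,d_j),\qquad A_j=\|H^j\|_{\nu_t,\rho_j},
\]
and $r_0=\min(t,1)$. For $j<n$ we have $\rho_{j+1}\le\rho_j$ and $\rho_{j+1}\le d_j/4$.

Since $\|H^0\|_{\nu_0,\ell}=1$ for all $\ell$, and $\|H^0\|_{\nu,1}\le3$ for all $\nu$, (\ref{base}) and (\ref{scale}) give
\[
A_1\le\Phi_0\,(r_0/\rho_1)^{1/2},\qquad\Phi_0=C(1+\omega_t(r_0))^2 .
\]
We claim that
\begin{equation}\label{rec}
A_{j+1}\le\Phi_j\,(r_j/\rho_{j+1})^{1/2}A_j\quad(1\le j<n),\qquad|V_t|\le\Phi_nA_n,
\end{equation}
with the following factors $\Phi_j$.

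If $d_j>\ell_j$, then $H^{j+1}=H^j$ and $\rho_j\le d_j+2\ell_j\le3d_j$. By (\ref{scale}) we can take $\Phi_j=\sqrt3$.

If $d_j\le\ell_j$, we call $j$ \emph{active}. Then $\ell_j\le\rho_j\le3\ell_j$ and $r_j=d_j$. Let $\Delta_j$ be the variable $\Delta$ of the correction in $J_j$, after discarding the quadruple, if there is one, whose time span meets $J_{j+1}$. Discarding can only decrease $\Delta$. By (\ref{scale}), (\ref{base}) and Proposition \ref{correct}, the function $H^{j+1}$ which describes the corrected field at time $t$ satisfies
\[
\|H^{j+1}\|_{\nu_{m_j},\ell_j}\le C(1+\omega_t(\ell_j))^{a+2}\Delta_j^{-a}A_j .
\]
For $j=n$ this bounds $|V_t|$, and defines $\Phi_n$. Let $j<n$. Either $t$ lies between the two innermost joints, and then $H^{j+1}(\nu_{m_j})=0$, or else $d_j\ge(2/3)^{4k}\ell_j$. In both cases (\ref{scale}) lets us replace the scale $\ell_j$ by $d_j$ at the cost of a constant. We then move the base point to $\nu_t$ by (\ref{base}), and lower the scale to $\rho_{j+1}$ by (\ref{scale}). This proves (\ref{rec}) with
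\[
\Phi_j=C(1+\omega_t(\ell_j))^{a+2}(1+\omega_t(d_j))^2\Delta_j^{-a}.
\]

\medskip\noindent\emph{Step 3: moments.}
If $j<j'$ are active, then
\[
d_{j'}\le\ell_{j'}\le\rho_{j+1}\le d_j/4\le\ell_j/4 .
\]
So Lemma \ref{osc} applies to the sequences $(\ell_j)$ and $(d_j)_{j<n}$ of active scales. The variable $\Delta_j$ depends only on increments in $J_j\setminus J_{j+1}$, with $J_{n+1}=\emptyset$. The $\Delta_j$ are therefore independent, and $\E\Delta_j^{-4aq}\le C$ by (\ref{neg}). We apply H\"older's inequality to four factors: $\Phi_0$, the two products of oscillations, and the product of the $\Delta_j^{-a}$. Using $1+\omega\le e^\omega$, we get $\|\Phi_0\cdots\Phi_n\|_q\le C^{N+1}$. Hence
\[
\|V_t\|_q\le C^{N+1}\prod_{j=0}^{n-1}(r_j/\rho_{j+1})^{1/2}.
\]

\medskip\noindent\emph{Step 4: averaging over the cuts.}
Given $\vartheta_0,\dots,\vartheta_{j-1}$, the probability that a cut point made with $\vartheta_j$ falls within $\e r_j$ of $t$ is at most $C\e$. The old endpoints, for $j\ge1$, are at distance at least $r_j$ from $t$. So $(r_j/\rho_{j+1})^{1/2}$ has conditional mean at most $C$, and the last product has mean at most $C^{N+1}$. We apply H\"older's inequality in (\ref{final}) and average over the $\vartheta_j$, on which $UP_SF(1)$ does not depend. This proves the proposition.
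\end{proof}

\subsection{The lower bound}

We build a ``centre'' of the positions along a Cantor set. It follows translations of the whole path, but it is hardly affected by horizontal motions of the individual points.

On $\mathbb H$, the left invariant fields are $X=\partial_x-y\partial_z$ and $Y=\partial_y+x\partial_z$. The right invariant ones are $\hat X=\partial_x+y\partial_z$ and $\hat Y=\partial_y-x\partial_z$.

\begin{lemma}\label{heis}
Let $r\ge2$. There are $\psi\in C_c^\infty(\mathbb H,\R^2)$ and $\kappa\in(0,\frac12)$ such that the matrices $B_0=I-(\hat X\psi,\hat Y\psi)$ and $B_1=(X\psi,Y\psi)$ satisfy $\|B_iv\|_{L^r(h_1)}\le\kappa|v|$ for all $v\in\R^2$.
\end{lemma}

\begin{proof}
For $\psi=\frac12(x,y)+\frac\lambda2(yz,-xz)$ we find
\[
B_1=B_0^{\mathsf T}=\frac12I+\frac\lambda2\begin{pmatrix}-y^2&xy+z\\xy-z&-x^2\end{pmatrix}.
\]
Under $h_1$, the variables $x^2$ and $y^2$ have mean $2$, while $xy$ and $z$ have mean $0$. Thus $\|B_iv\|_r=\frac12-\lambda+O(\lambda^2)$, uniformly for $|v|=1$. Fix a small $\lambda>0$, and multiply $\psi$ by a cutoff equal to $1$ on a large enough ball.
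\end{proof}

\begin{proposition}\label{lower}
For $1\le p<\infty$ there are $c_p>0$ and $a_p>1$ such that $K_p(T)\ge c_pa_p^{N(T)}$ for all $T$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{heis} with $r=2p$, and fix $\kappa<\kappa_1<\kappa_2<\frac12$. A small number $\e\le1/4$ will be chosen in terms of $p$.

\medskip\noindent\emph{Step 1: the centre of two points.}
For $\delta\le\e$ and $g_0,g_1\in G$, set
\[
\Psi_\delta(g_0,g_1)=g_0\,\chi_\delta(\psi(h),0)\qquad\text{if }g_0^{-1}g_1=\chi_\delta(h),\ h\in\operatorname{supp}\psi,
\]
and $\Psi_\delta(g_0,g_1)=g_0$ otherwise. In the second case we read $B_0(h)=I$ and $B_1(h)=0$ below. This map is smooth, it commutes with left translations, and $d(g_0,\Psi_\delta)\le C\sqrt\delta$.

Write tangent vectors in the left invariant frame as $\zeta=v+cZ$, with $v$ horizontal, and use the coordinates $(v,c/\sqrt\delta)$. By the convergence of the group laws, the differential $D_i$ of $\Psi_\delta$ in $g_i$ then has a bounded matrix, whose horizontal block is $B_i(h)+o(1)$, uniformly as $\delta\to0$. Put $|\zeta|_\delta=|v|+M|c|/\sqrt\delta$. If $M\ge1$ is a large enough constant, then for $\delta'\ge\delta/\e$,
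\begin{equation}\label{diff}
|D_i\zeta|_{\delta'}\le|B_i(h)v|+\kappa M|c|/\sqrt\delta+o(1)|\zeta|_\delta,
\end{equation}
where $o(1)\to0$ uniformly as $\e\to0$.

\medskip\noindent\emph{Step 2: the centre of a Cantor set.}
The shorter half of a Cantor set has at most one third of its diameter. Let $3^{-L}\le\e$. In a Cantor subset of $T$ of height at least $L+n(L+1)$, we descend $L$ times into the shorter half, at the start and after each splitting. This gives a Cantor set $E\subset T$ of height $n$ such that $\diam E\le\e$, and such that at every node $E'$ of its tree both halves have diameter at most $\e\,\delta(E')$.

Define recursively $c_{\{t\}}=\xi_t$ and $c_{E'}=\Psi_{\delta(E')}(c_{E'_0},c_{E'_1})$. Summing a geometric series,
\begin{equation}\label{near}
d(c_{E'},\xi_{\min E'})\le C\sqrt{\diam E'} .
\end{equation}

Fix $t\in E$ and a horizontal unit vector at $\xi_t$. Let $\{t\}=E^0\subset\dots\subset E^n=E$ be the nodes containing $t$, with $\delta_j=\delta(E^j)$ and $\delta_{n+1}=1$. Let $\zeta_j$ be the image of the vector by the differential of $c_{E^j}$, and let $\Lambda_j=|\zeta_j|_{\delta_{j+1}}$, so that $\Lambda_0=1$. Then $\zeta_j$ is measurable for the $\sigma$-field $\mathcal G_j$ generated by the increments in the convex hull of $E^j$. Let $\sqrt{\delta_j}\,O_j$ be the diameter of the path over the convex hull of $E^{j-1}$. The variable $O_j$ is $\mathcal G_{j-1}$-measurable, and $O_j\le2\sqrt\e\,\omega_t(\e\delta_j)$.

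The increment between the centres of the two halves of $E^j$ is a product of three factors. The middle one is the increment over the gap, which has density $p_{\delta_j}$ and is independent of $\mathcal G_{j-1}$. By (\ref{near}), the factor coming from $E^{j-1}$ is within $(O_j+C\sqrt\e)\sqrt{\delta_j}$ of the identity. The factor coming from the other half is independent of $\mathcal G_{j-1}$, and its distance to the identity is $O(\sqrt{\e\delta_j})$ in probability. Hence, on $\{O_j\le\eta\}$, the conditional law of this increment in the chart $\chi_{\delta_j}$ tends to $h_1$ as $\eta,\e\to0$, uniformly.

The $B_i$ are bounded and continuous. By Lemma \ref{heis} and (\ref{diff}), there are thus $\eta,C_1>0$ such that for all small $\e$,
\[
\E[\Lambda_j^r\mid\mathcal G_{j-1}]\le\Theta_j^r\Lambda_{j-1}^r,\qquad\Theta_j=\begin{cases}\kappa_1&\text{if }O_j\le\eta,\\ C_1&\text{otherwise.}\end{cases}
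\]
In particular $\E[\Lambda_n^r\prod_j\Theta_j^{-r}]\le1$, and $\Theta_j\le\kappa_1e^{C_2O_j}$ with $C_2$ independent of $\e$. The Cauchy-Schwarz inequality and Lemma \ref{osc} give
\[
\E\Lambda_n^p\le\Bigl(\E\prod_j\Theta_j^r\Bigr)^{1/2}\le\kappa_1^{pn}e^{C\sqrt\e\,n}\le\kappa_2^{pn},
\]
once $\e$ is small enough.

\medskip\noindent\emph{Step 3: the test function.}
Let $f(g)=-\frac12\operatorname{tr}(Xg)$ and $F=f(c_E)$. By Step 2, $\|\nabla_tF\|_p\le2\kappa_2^n$ for each of the $2^n$ points $t\in E$. Let $t_0=\min E$. The variable $\Gamma=\xi_{t_0}^{-1}c_E$ is independent of $\xi_{t_0}$, and by (\ref{near}) we have $\operatorname{tr}\Gamma\ge1$ for small $\e$. As matrices, $\E_g\xi_{t_0}=e^{-2t_0}g$. Therefore
\[
P_EF(g)=e^{-2t_0}f(g\,\E\Gamma),\qquad XP_EF(1)=\tfrac12e^{-2t_0}\,\E\operatorname{tr}\Gamma\ge\tfrac12e^{-2t_0}.
\]
Inserting this in (\ref{multi}) gives $K_p(T)\ge\frac14(2\kappa_2)^{-n}$ whenever $N(T)\ge L+n(L+1)$. Testing $f$ at a single time gives $K_p(T)\ge1$, which covers $N(T)<L$.
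\end{proof}

\subsection{The endpoint exponents}

We now prove the last two parts of Theorem \ref{main}.

\begin{proof}[The case $p=\infty$]
Let $S=\{t_1<\dots<t_n\}$, and let $F_i$ be the function $F$ with its first $i$ variables frozen at the identity. Then $F_0=F$ and $F_n$ is constant. The difference $F_{i-1}-F_i$ only involves the times $t_i,\dots,t_n$, and its modulus is at most $\|\nabla_{t_i}F\|_\infty\,d(1,\xi_{t_i})$. Therefore
\[
|UP_SF(1)|\le\sum_i\|\nabla_{t_i}F\|_\infty\int d(1,y)\,|p_{t_i}^U(y)|\,d\mu(y).
\]
By (\ref{small}) and (\ref{large}), the integral is at most $Ce^{-2t_i}$.
\end{proof}

\begin{proof}[The case $p=1$]
A $\gamma$-separated set misses an open subinterval of $(0,1)$ of length $\frac12\min(\gamma,1)$. By Proposition \ref{long}, it is enough to bound $K_1^0(S)$ for finite $\gamma$-separated sets $S$. Using the Markov property at time $\min S$ and the case $p=1$ of (\ref{one}), proved in \cite{BY}, we may assume that $\min S\ge\gamma$.

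In (\ref{repr}), write $V_{H^0}=\Omega_1X+\Omega_2Y+\Omega_3Z$, with smooth coefficients. In each variable, replace $Z$ by $\frac12[X,Y]$ and integrate by parts once, as in \cite{BB}. Each variable enters at most two factors of the joint density, and their logarithmic derivatives are bounded by (\ref{large}). We obtain (\ref{final}) with $|V_t|\le C_\gamma$.
\end{proof}

\subsection{Couplings}

We end with the dual statement, in the spirit of \cite{Ku}. The couplings are not required to be co-adapted.

\begin{corollary}
Let $1\le q\le\infty$ and $T\subset(0,\infty)$. Consider the following property: there is $C$ such that, for all $g,g'\in G$, the diffusions started at $g$ and $g'$ have a coupling $(\xi,\xi')$ with
\[
\|d(\xi_t,\xi'_t)\|_q\le Ce^{-2t}d(g,g')\qquad\text{for all }t\in T .
\]
For $1<q<\infty$ it holds if and only if $N(T)<\infty$. For $q=1$ it holds with $T=(0,\infty)$. For $q=\infty$ it holds if $T$ is $\gamma$-separated for some $\gamma>0$, and it implies $N(T)<\infty$.
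\end{corollary}

\begin{proof}
Let $p$ be conjugate to $q$. Assume the property with $q>1$, and let $D=\max_{t\in S}d(\xi_t,\xi'_t)$. Then
\[
|F(\xi)-F(\xi')|\le\sum_{t\in S}\bigl(|\nabla_tF|(\xi)+C_FD\bigr)\,d(\xi_t,\xi_t').
\]
As $g'\to g$, the bounded variable $D$ tends to $0$ in $L^p$. H\"older's inequality gives $K_p(T)\le C$, and so $N(T)<\infty$.

Conversely, assume $K=K_p(T)<\infty$ and let $S\subset T$ be finite. By the Hahn-Banach theorem, (\ref{final}) holds for $U=X$ and for $U=Y$ with fields such that $\|V_t\|_q\le Ke^{-2t}$. For $q=1$ the fields are replaced by vector measures of mass at most $Ke^{-2t}$. Take linear combinations and left translates along a unit speed geodesic from $g$ to $g'$. The corresponding laws of $(\xi_t)_{t\in S}$ then solve a continuity equation on $G^S$. Its velocity in the variable of index $t$ is horizontal, with norm at most $\sqrt2Ke^{-2t}$.

Convolve the laws and the fluxes on the left with a smooth positive approximate identity of $G^S$. This preserves the equation and, by Jensen's inequality, the bounds. The velocity is now smooth in space. By Minkowski's inequality, its flow couples the two regularized laws with the required estimate, for $C=\sqrt2K$. A weak limit removes the regularization.

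This coupling of finite-dimensional laws extends to a coupling of paths. The couplings of the two path laws form a weakly compact set, and the estimate at each time is a closed condition. Hence one coupling satisfies it for all $t\in T$. Theorem \ref{main} now gives the result.
\end{proof}

\end{document}
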